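\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\ty}{\mathbf t}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\kp}{\operatorname{KP}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\defn}{\medskip\noindent{\bf Definition. }}

\title[Okutsu frames over valued fields]{Okutsu frames and Mac Lane--Vaqui\'e chains over valued fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e proved that the Okutsu frames of an irreducible polynomial over a henselian field correspond to the Mac Lane--Vaqui\'e chains of its associated valuation. We give a short proof, which handles ordinary and limit augmentations by one argument and is valid over every valued field.
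\end{abstract}

\maketitle

\section*{Introduction}

There are two classical ways to approximate an irreducible polynomial over a local field. Mac Lane builds a chain of augmented valuations and uses their key polynomials \cite{mcla}. Okutsu chooses polynomials of smaller degree which are as close as possible to the given one \cite{Ok}. The two methods were identified in \cite{okutsu,ResidualIdeals} for discrete valuations of rank one. For general valuations the chains need the limit augmentations of Vaqui\'e \cite{Vaq}. Moraes de Oliveira and Nart treated defectless polynomials over henselian fields, for which no limit augmentation occurs \cite{defless}.

Let $(K,v)$ be a valued field, $F\in K[x]$ a monic irreducible polynomial of degree $n>1$, and $\nu$ an extension of $v$ to $K[x]$ with support $FK[x]$. If $(K,v)$ is henselian, the only such $\nu$ is $v_F\colon f\mapsto v(f(\theta))$, where $\theta$ is a root of $F$. An \emph{Okutsu frame} is a list $[\Phi_0,\dots,\Phi_r,\{F\}]$ of sets of monic polynomials which optimize the \emph{weight} $\nu(g)/\deg(g)$ in successive ranges of degrees. For henselian fields, Alberich-Carrami\~nana, Gu\`ardia, Nart and Ro\'e showed that the key polynomials of a Mac Lane--Vaqui\'e (MLV) chain of $v_F$ form an Okutsu frame, and that truncating $v_F$ along an Okutsu frame produces an MLV chain \cite[Thms. 4.4, 4.5]{AGNR}.

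Their proof has separate arguments for ordinary and limit steps. It uses minimal limit augmentations, whose values lie in an enlargement of the value group \cite{VT}, the description of all key polynomials of a valuation \cite[Prop. 6.3]{KP}, and the uniqueness theorem for MLV chains \cite[Thm. 4.7]{MLV}. The delicate point is to recognize a limit key polynomial from its weight. There they use a generalization of Hensel's lemma, which says that a monic irreducible $G$ is $\mu$-equivalent to a power of a key polynomial whenever $\mu<v_G$ \cite[Thm. 4.4]{NN}.

Later, Mavi and Bishnoi compared frames and chains with complete sets of abstract key polynomials \cite{MB1,MB2}. Nart and Novacoski showed, over any valued field, that the length and the types of the steps of an MLV chain can be read from an \emph{Okutsu sequence}, in which algebraic elements and distances replace polynomials and weights \cite[Thm. 1.4]{depth}. Their proof rests on the description of MLV chains by ultrametric balls in \cite{NNP}.

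In this paper we deduce both theorems of \cite{AGNR} from one criterion, using none of these tools. Let $\A$ be a totally ordered family of valuations below $\nu$. \emph{The monic polynomials of least degree on which no member of $\A$ agrees with $\nu$ are the monic polynomials of least degree whose weight exceeds the weights of all members of $\A$.} To compare such a polynomial $g$ with a key polynomial $\chi$ of a member of $\A$, we expand $g^{\deg\chi}$ in powers of $\chi$, and $\chi^{\deg g}$ in powers of $g$. The first expansion is the device behind Nart's bound \cite[Thm. 3.9]{KP}. The second one replaces the generalized Hensel lemma, and so the henselian hypothesis disappears. The only facts we quote are the basic properties of augmentations which the definition of an MLV chain presupposes (Proposition \ref{aug}). The criterion itself does not depend on them.

Section \ref{secVals} contains the definitions and three known lemmas, with their proofs. The criterion is proved in Section \ref{secFam}. In Section \ref{secFrames} we derive the correspondence between frames and chains, as Theorems \ref{chainframe} and \ref{framechain}.

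\section{Valuations on a polynomial ring}\label{secVals}

Fix a valued field $(K,v)$ and a divisible ordered abelian group $\Lambda\supset v(K^*)$. By a \emph{valuation} we mean a valuation $\rho\colon K[x]\to\Lambda\cup\{\infty\}$ extending $v$. Its \emph{support} is the prime ideal $\rho^{-1}(\infty)$. Valuations are partially ordered by pointwise comparison.

If $\rho<\eta$, then $\rho$ has trivial support. Otherwise, both would have the same maximal ideal $\mathfrak p$ as support, and comparing them on each element of $(K[x]/\mathfrak p)^*$ and on its inverse would give $\rho=\eta$.

For a monic non-constant $g$, every $f\in K[x]$ has a unique \emph{$g$-expansion} $f=\sum_s a_sg^s$ with $\deg a_s<\deg g$. The \emph{truncation} of $\rho$ by $g$ is the function $\rho_g(f)=\min_s\rho(a_sg^s)$. It satisfies $\rho_g\le\rho$, but it need not be a valuation.

\subsection{Key polynomials}

The graded algebra of $\rho$ is the domain
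$$
\G_\rho=\bigoplus\nolimits_{\alpha\in\Lambda}\{f\mid\rho(f)\ge\alpha\}/\{f\mid\rho(f)>\alpha\}.
$$
Suppose that $\rho$ has trivial support. We write $\ini_\rho f$ for the class of $f\ne0$ in grade $\rho(f)$, and $g\mid_\rho f$ if $\ini_\rho g$ divides $\ini_\rho f$.

\defn A monic $\phi$ is a \emph{key polynomial} for $\rho$ if $\ini_\rho\phi$ is a prime element and $\phi\nmid_\rho a$ for all $a\neq0$ with $\deg a<\deg\phi$. These polynomials form the set $\kp(\rho)$, and their least degree is denoted $\deg(\rho)$.\medskip

For $\rho<\eta$, let $I(\rho,\eta)$ be the kernel of the natural graded homomorphism $\G_\rho\to\G_\eta$. It is a homogeneous prime ideal, and it contains $\ini_\rho f$ if and only if $\rho(f)<\eta(f)$. In particular, for $a\ne0$,
\begin{equation}\label{nodiv}
\rho(g)<\eta(g)\ \mbox{ and }\ \rho(a)=\eta(a)\quad\Longrightarrow\quad g\nmid_\rho a.
\end{equation}
Let $\ty(\rho,\eta)$ be the set of monic $\phi$ of least degree such that $\rho(\phi)<\eta(\phi)$.

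The next three lemmas are the elementary parts of known results: see, respectively, \cite[Prop. 2.3]{KP}; \cite[Thm. 1.15]{Vaq} and \cite[Cor. 2.5]{MLV}; and \cite[Thm. 3.9]{KP}.

\begin{lemma}\label{nocancel}
Let $\rho$ have trivial support, and let $f=\sum_sa_sg^s$ be a $g$-expansion such that $g\nmid_\rho a_s$ whenever $a_s\ne0$. Then $\rho(f)=\min_s\rho(a_sg^s)$. In particular, $\rho=\rho_\phi$ for all $\phi\in\kp(\rho)$.
\end{lemma}

\begin{proof}
Otherwise $\sum_{s\in S}(\ini_\rho a_s)(\ini_\rho g)^s=0$, where $S$ is the set of indices attaining the minimum. Cancelling $(\ini_\rho g)^t$ for $t=\min S$, we get $g\mid_\rho a_t$.
\end{proof}

\begin{lemma}\label{tangent}
Let $\rho<\eta\le\eta'$ be valuations.
\begin{enumerate}
\item[(i)] $\ty(\rho,\eta)\subset\kp(\rho)$.
\item[(ii)] For all $f$, we have $\rho(f)=\eta(f)$ if and only if $\rho(f)=\eta'(f)$.
\end{enumerate}
\end{lemma}

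\begin{proof}
Let $\phi\in\ty(\rho,\eta)$. Take $f\ne0$ with $\phi\nmid_\rho f$, and write $f=q\phi+a$ with $\deg a<\deg\phi$. Then $\rho(a)\le\rho(f)$, so that $\rho(a)\le\rho(q\phi)$. Hence $\eta(a)=\rho(a)<\eta(q\phi)$, and $\eta(f)=\rho(a)\le\rho(f)$. This shows that $\ini_\rho\phi$ generates the prime ideal $I(\rho,\eta)$. Together with (\ref{nodiv}), this proves (i).

Now $I(\rho,\eta)\subset I(\rho,\eta')$ are nonzero principal prime ideals of a domain. Thus they coincide, which is (ii).
\end{proof}

If $f,g$ are monic and non-constant, then $f^{\deg g}$ and $g^{\deg f}$ are monic of the same degree. Therefore,
\begin{equation}\label{top}
\mbox{the top term of the $g$-expansion of $f^{\deg g}$ is $g^{\deg f}$.}
\end{equation}

\begin{lemma}\label{bound}
If $\phi\in\kp(\rho)$, then $\rho(f)/\deg f\le\rho(\phi)/\deg\phi$ for all monic non-constant $f$.
\end{lemma}

\begin{proof}
By Lemma \ref{nocancel} and (\ref{top}), $\rho(f^{\deg\phi})\le\rho(\phi^{\deg f})$.
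\end{proof}

In particular, the \emph{weight} $\wt(\rho)=\rho(\phi)/\deg\phi$ is the same for all $\phi\in\kp(\rho)$.

\subsection{Mac Lane--Vaqui\'e chains}

We follow the conventions of \cite[Sec. 1.3]{AGNR}. Let $\A$ be a nonempty totally ordered set of valuations with no maximum. A polynomial $f$ is \emph{stable} if $\rho(f)$ takes a constant value $\rho_\A(f)$ for all large $\rho\in\A$. The monic unstable polynomials of least degree are the \emph{limit key polynomials}; they form the set $\kp_\infty(\A)$. We call $\A$ an \emph{essential continuous family} if $\deg(\rho)$ takes a constant value $\deg(\A)$ for all large $\rho\in\A$, and limit key polynomials exist and have degree greater than $\deg(\A)$.

We use one notation for the two kinds of augmentation. Consider either
\begin{itemize}
\item (\emph{ordinary}) $\A=\{\mu\}$, $\rho_\A=\mu$ and $\phi\in\kp(\mu)$; or
\item (\emph{limit}) an essential continuous family $\A$ and $\phi\in\kp_\infty(\A)$.
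\end{itemize}
For $\gamma\in\Lambda\cup\{\infty\}$ greater than $\rho(\phi)$ for all $\rho\in\A$, the \emph{augmentation} $[\A;\phi,\gamma]$ acts on $\phi$-expansions by
$$
\sum\nolimits_sa_s\phi^s\ \longmapsto\ \min\nolimits_s\{\rho_\A(a_s)+s\gamma\},
$$
where $0\cdot\infty=0$. In the ordinary case we also write $[\mu;\phi,\gamma]$.

\begin{proposition}[{\cite[Secs. 1.1, 1.4]{Vaq}, \cite[Sec. 7]{KP}, \cite[Secs. 2, 3]{MLV}}]\label{aug}
Every augmentation $\eta=[\A;\phi,\gamma]$ is a valuation, and $\rho<\eta$ for all $\rho\in\A$. If $\gamma<\infty$, then $\phi$ is a key polynomial of minimal degree for $\eta$.

For $a\in K$ and $\gamma\in\Lambda$, the map $\sum_sc_s(x-a)^s\mapsto\min_s\{v(c_s)+s\gamma\}$ is a valuation, and $x-a$ is a key polynomial for it.
\end{proposition}

\defn Consider a chain of augmentations
\begin{equation}\label{chain}
\mu_0\longrightarrow\mu_1\longrightarrow\cdots\longrightarrow\mu_{r+1},\qquad \mu_{\ell+1}=[\A_\ell;\phi_{\ell+1},\gamma_{\ell+1}],\quad \mu_\ell=\min\A_\ell,
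\end{equation}
where $\mu_0$ has a key polynomial $\phi_0$ of degree one. Put $\gamma_0=\mu_0(\phi_0)$ and $m_\ell=\deg\phi_\ell$. It is an \emph{MLV chain} of $\mu_{r+1}$ if $m_0<\cdots<m_{r+1}$ and every limit step satisfies $\deg(\A_\ell)=m_\ell$ and $\phi_\ell\notin\ty(\mu_\ell,\mu_{\ell+1})$.

\section{Families of valuations and their weights}\label{secFam}

From now on, $F$ is monic irreducible of degree $n>1$, and $\nu$ is a valuation with support $FK[x]$. The \emph{weight} of a monic non-constant polynomial $g$ is
$$
\wt(g)=\nu(g)/\deg g\in\Lambda\cup\{\infty\}.
$$

\subsection{The weight criterion}

A \emph{family below $\nu$} is a nonempty totally ordered set $\A$ of valuations $\rho<\nu$. By Lemma \ref{tangent}, each member has key polynomials, and hence a weight.

\defn A polynomial $f$ is \emph{settled} by $\A$ if $\rho(f)=\nu(f)$ for some $\rho\in\A$. We denote by $\ty(\A)$ the set of monic unsettled polynomials of least degree.\medskip

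The equality $\rho(f)=\nu(f)$ persists for all larger members of $\A$, so a single member settles any finite set of settled polynomials. Thus products of settled polynomials are settled, and the elements of $\ty(\A)$ are irreducible. This set is nonempty because $F$ is unsettled. Note that $\ty(\{\mu\})=\ty(\mu,\nu)$.

\begin{theorem}\label{criterion}
For every family $\A$ below $\nu$, the set $\ty(\A)$ consists of the monic non-constant polynomials $g$ of least degree such that
\begin{equation}\label{heavy}
\wt(g)>\wt(\rho)\quad\mbox{for all }\rho\in\A.
\end{equation}
\end{theorem}

\begin{proof}
If $\rho(g)=\nu(g)$, then $\wt(g)\le\wt(\rho)$ by Lemma \ref{bound}. So every $g$ satisfying (\ref{heavy}) is unsettled, and it suffices to prove (\ref{heavy}) for $g\in\ty(\A)$.

Take $\rho\in\A$ and $\chi\in\kp(\rho)$. Let $m=\deg\chi$ and $d=\deg g$. The coefficients of the $g$-expansion of $\chi^d$ have degree less than $d$, so some $\rho'\ge\rho$ in $\A$ agrees with $\nu$ on all of them. Since $\rho'(g)<\nu(g)$, it follows from (\ref{nodiv}) that Lemma \ref{nocancel} applies to $\rho'$ and this expansion. Its top term is $g^m$, by (\ref{top}). Hence
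$$
d\,\rho(\chi)\le\rho'(\chi^d)\le\rho'(g^m)<m\,\nu(g).
$$
Dividing by $md$, we obtain $\wt(\rho)<\wt(g)$.
\end{proof}

\subsection{Augmentations and truncations}

Two observations translate the criterion into the language of augmentations.

\begin{lemma}\label{dictionary}
Let $\A$ be a family below $\nu$.
\begin{enumerate}
\item[(i)] If $\A$ has no maximum, then the stable polynomials are the settled ones, and $\rho_\A=\nu$ on them. In particular, $\kp_\infty(\A)=\ty(\A)$.
\item[(ii)] Let $\A$ be a singleton or an essential continuous family. If $\phi\in\ty(\A)$, then $[\A;\phi,\nu(\phi)]$ is defined and equals $\nu_\phi$. Conversely, if an augmentation $\eta=[\A;\phi,\gamma]$ satisfies $\eta\le\nu$, then $\phi\in\ty(\A)$, and $\eta$ agrees with $\nu$ in degrees less than $\deg\phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
A settled $f$ is stable with value $\nu(f)$. A stable $f$ has $\rho(f)=\rho'(f)$ for some $\rho<\rho'$ in $\A$, so it is settled by Lemma \ref{tangent}(ii). This proves (i), and (ii) follows in the limit case.

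For $\A=\{\mu\}$, the first claim of (ii) follows from Lemma \ref{tangent}(i). For the converse, $\phi\in\ty(\mu,\eta)$ by the definition of $\eta$, and $\ty(\mu,\eta)=\ty(\mu,\nu)$ by Lemma \ref{tangent}(ii).
\end{proof}

\begin{lemma}\label{samedeg}
Let $\chi,\chi'$ be monic of the same degree $m$, with $0<m<n$, and suppose that $\nu_\chi$ is a valuation.
\begin{enumerate}
\item[(i)] If $\nu(\chi')\le\nu(\chi)$, then $\nu_{\chi'}\le\nu_\chi$.
\item[(ii)] If $\nu(\chi')>\nu(\chi)$, then $\nu_{\chi'}=[\nu_\chi;\chi',\nu(\chi')]>\nu_\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The valuations $\nu_\chi\le\nu$ agree in degrees less than $m$, and
$$
\nu_\chi(\chi')=\min\{\nu(\chi),\nu(\chi'-\chi)\}=\min\{\nu(\chi),\nu(\chi')\}.
$$
In case (i), they agree on each term of any $\chi'$-expansion, whence $\nu_{\chi'}\le\nu_\chi$. In case (ii), $\chi'\in\ty(\nu_\chi,\nu)$ and Lemma \ref{dictionary} applies.
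\end{proof}

\section{Okutsu frames}\label{secFrames}

\subsection{Definition of Okutsu frames}

Let $W_m$ be the set of weights of the monic polynomials $g$ with $0<\deg g<m$. For henselian $(K,v)$, the following is the notion of Okutsu frame of $F$ used in \cite[Sec. 4]{AGNR}.

\defn An \emph{Okutsu frame} of $\nu$ is a list $[\Phi_0,\dots,\Phi_r,\Phi_{r+1}=\{F\}]$, where $\Phi_\ell$ is a set of monic irreducible polynomials of degree $m_\ell$, with $1=m_0<\cdots<m_{r+1}=n$, such that for all $0\le\ell\le r$:
\begin{enumerate}
\item[(OF0)] Each element of $W_{m_{\ell+1}}$ is at most $\wt(\chi)$ for some $\chi\in\Phi_\ell$.
\item[(OF1)] If $W_{m_{\ell+1}}$ has a maximum, then $\Phi_\ell$ is a singleton.
\item[(OF2)] Otherwise, $\nu$ is injective on $\Phi_\ell$, and so orders it totally.
\item[(OF3)] $\wt(\chi)<\wt(\phi)$ for all $\chi\in\Phi_\ell$, $\phi\in\Phi_{\ell+1}$.
\end{enumerate}

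Conditions (OF0) and (OF3) together amount to (a) below. Under (OF0), the set $W_{m_{\ell+1}}$ has a maximum if and only if its subset $\wt(\Phi_\ell)$ does, so that (OF1) and (OF2) amount to (b).
\begin{enumerate}
\item[(a)] Every $\phi\in\Phi_{\ell+1}$ is a monic non-constant polynomial of least degree such that $\wt(\phi)>\wt(\chi)$ for all $\chi\in\Phi_\ell$.
\item[(b)] $\nu$ is injective on $\Phi_\ell$, and $\nu(\Phi_\ell)$ is a singleton or has no maximum.
\end{enumerate}

\subsection{The correspondence with Mac Lane--Vaqui\'e chains}

In an MLV chain (\ref{chain}) of $\nu$ we necessarily have $\phi_{r+1}=F$ and $\gamma_{r+1}=\infty$. As in \cite[Thm. 4.4]{AGNR}, we take the family of each limit step in the form
\begin{equation}\label{normal}
\A_\ell=\{\mu_\ell\}\cup\{\rho_i\mid i\in A_\ell\},\qquad \rho_i=[\mu_\ell;\chi_i,\nu(\chi_i)],
\end{equation}
with pairwise distinct $\rho_i$. Section \ref{subsecRem} shows that this is no restriction.

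\begin{theorem}\label{chainframe}
Given an MLV chain of $\nu$, let $\Phi_{r+1}=\{F\}$ and, for $0\le\ell\le r$,
$$
\Phi_\ell=\begin{cases}
\{\phi_\ell\},&\mbox{if $\mu_\ell\to\mu_{\ell+1}$ is ordinary},\\
\{\phi_\ell\}\cup\{\chi_i\mid i\in A_\ell\},&\mbox{if $\mu_\ell\to\mu_{\ell+1}$ is a limit step}.
\end{cases}
$$
Then $[\Phi_0,\dots,\Phi_{r+1}]$ is an Okutsu frame of $\nu$. It remains so if $\phi_\ell$ is omitted from $\Phi_\ell$ at the limit steps.
\end{theorem}

\begin{proof}
By Lemma \ref{dictionary}, $\phi_{\ell+1}\in\ty(\A_\ell)$ for all $\ell\le r$, and each $\mu_\ell$ agrees with $\nu$ in degrees less than $m_\ell$ (for $\ell=0$ this is trivial). So $\mu_\ell$ and $\mu_{\ell+1}$ agree in these degrees. They also agree on $\phi_\ell$: in an ordinary step because $m_\ell<m_{\ell+1}$, and in a limit step because $\phi_\ell\notin\ty(\mu_\ell,\mu_{\ell+1})$. Hence $\gamma_\ell=\mu_{\ell+1}(\phi_\ell)=\nu(\phi_\ell)$, and $\mu_\ell=(\mu_\ell)_{\phi_\ell}=\nu_{\phi_\ell}$.

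In a limit step, Lemma \ref{dictionary} also gives $\chi_i\in\ty(\mu_\ell,\nu)$ and $\rho_i=\nu_{\chi_i}$. So the $\chi_i$ have a common degree, which must be $\deg(\A_\ell)=m_\ell$.

Thus, for both kinds of step, $\Phi_\ell$ consists of irreducible polynomials of degree $m_\ell$, and $\chi\mapsto\nu_\chi$ is a bijection $\Phi_\ell\to\A_\ell$ with $\chi\in\kp(\nu_\chi)$. In particular, $\wt(\nu_\chi)=\wt(\chi)$. By Lemma \ref{samedeg}, the values $\nu(\chi)$ are ordered in the same way as the valuations $\nu_\chi$. This gives (b), and shows that $\phi_\ell$ has the least weight in $\Phi_\ell$.

Since $\phi_{\ell+1}\in\ty(\A_\ell)$, Theorem \ref{criterion} shows that $\phi_{\ell+1}$ satisfies (a). So do the other elements of $\Phi_{\ell+1}$, which have the same degree and a greater weight. Finally, removing the first element of a set $\Phi_\ell$ with no maximum preserves (a) and (b).
\end{proof}

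\begin{theorem}\label{framechain}
Let $[\Phi_0,\dots,\Phi_{r+1}]$ be an Okutsu frame of $\nu$. For each $\ell$, pick any $\phi_\ell\in\Phi_\ell$ and put $\gamma_\ell=\nu(\phi_\ell)$. Then the truncations $\mu_\ell=\nu_{\phi_\ell}$ are valuations, and they form an MLV chain {\rm(\ref{chain})} of $\nu$, with
$$
\A_\ell=\{\mu_\ell\}\cup\{[\mu_\ell;\chi,\nu(\chi)]\mid\chi\in\Phi_\ell,\ \nu(\chi)>\gamma_\ell\}.
$$
The step $\mu_\ell\to\mu_{\ell+1}$ is ordinary if $\Phi_\ell$ is a singleton, and a limit step otherwise.
\end{theorem}

\begin{proof}
Let $\ell\le r$, and suppose that $\mu_\ell$ is a valuation having $\phi_\ell$ as a key polynomial of minimal degree. This holds for $\ell=0$ by Proposition \ref{aug}.

By Lemma \ref{samedeg}, the members of $\A_\ell$ are the $\nu_\chi$ with $\chi\in\Phi_\ell$ and $\nu(\chi)\ge\gamma_\ell$, ordered in the same way as the values $\nu(\chi)$. They are finite on $F$, so they form a family below $\nu$. Each $\nu_\chi$ has degree $m_\ell$ and weight $\wt(\chi)$, and these weights are cofinal in $\wt(\Phi_\ell)$. Hence (a) and Theorem \ref{criterion} give $\phi_{\ell+1}\in\ty(\A_\ell)$.

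If $\Phi_\ell$ is a singleton, so is $\A_\ell$. Otherwise $\A_\ell$ has no maximum, by (b), and it is an essential continuous family by Lemma \ref{dictionary}(i), because $m_\ell<m_{\ell+1}$. In both cases, Lemma \ref{dictionary}(ii) yields
$$
\mu_{\ell+1}=\nu_{\phi_{\ell+1}}=[\A_\ell;\phi_{\ell+1},\gamma_{\ell+1}],
$$
and Proposition \ref{aug} lets the induction continue.

The chain is an MLV chain because $\mu_\ell(\phi_\ell)=\nu(\phi_\ell)=\mu_{\ell+1}(\phi_\ell)$ for all $\ell\le r$. Its last node is the truncation of $\nu$ by $F$, which is $\nu$.
\end{proof}

For henselian $(K,v)$ and $\nu=v_F$, these are \cite[Thms. 4.4, 4.5]{AGNR}.

\subsection{Remarks on the hypotheses}\label{subsecRem}

The family of a limit step can always be put in the form (\ref{normal}), without changing any $\mu_\ell$, $\phi_\ell$ or $\gamma_\ell$. Indeed, the first paragraph of the proof of Theorem \ref{chainframe} does not use (\ref{normal}), so $\mu_\ell=\nu_{\phi_\ell}$ and $\phi_{\ell+1}\in\ty(\A_\ell)$. Let $\Phi$ consist of $\phi_\ell$ and one monic polynomial of degree $m_\ell$ for each value greater than $\gamma_\ell$ that $\nu$ takes on such polynomials. By Lemma \ref{samedeg}, the family $\B=\{\nu_\chi\mid\chi\in\Phi\}$ has the form (\ref{normal}).

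Each $\chi\in\Phi$ is settled by some $\rho\in\A_\ell$. As $\rho$ agrees with $\nu$ in degrees less than $m_\ell$, we get $\nu_\chi\le\rho$. Conversely, every large $\rho\in\A_\ell$ has a key polynomial $\psi$ of degree $m_\ell$, and $\rho=\rho_\psi\le\nu_\psi\le\nu_\chi$ for any $\chi\in\Phi$ with $\nu(\chi)\ge\nu(\psi)$. Thus $\A_\ell$ and $\B$ are cofinal in each other, and they define the same augmentations.

In the henselian case, one also has $m_\ell\mid m_{\ell+1}$. This is deduced in \cite[Cor. 4.6]{AGNR} from the correspondence and a separate result of Vaqui\'e. Unlike the correspondence, it fails over general valued fields. Take $\mathbb Q$ with the $3$-adic valuation, and the irreducible polynomial $F=x^3+x+3$. Over $\mathbb Z_3$ it has a monic factor $G\equiv x^2+1\pmod 3$. Put $\nu(f)=v(f(\theta))$ for a root $\theta$ of $G$. The residue of $\theta$ is not in $\mathbb F_3$, so $\nu(x-a)\le0=\nu(x)$ for all $a\in\mathbb Q$. Choose monic quadratics $\chi_i\in\mathbb Z[x]$, congruent to $x^2+1$ modulo $3$ and converging to $G$, whose values $\nu(\chi_i)$ increase strictly. Then $[\{x\},\{\chi_i\mid i\ge1\},\{F\}]$ is an Okutsu frame of $\nu$ with degrees $1,2,3$.

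\end{document}
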